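\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\title{Distance sets with empty interior above the Falconer exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For split quadratic forms in an even number $d$ of variables over $\Q_p$ or $\R$, we construct compact sets of Hausdorff dimension at least $\frac d2+\frac13$ whose distance sets are nowhere dense. This covers $x_1^2+x_2^2$ over $\Q_p$ for $p\equiv1\pmod 4$, and the Minkowski plane. We prove corresponding results modulo $p^{\ell}$ for every $\ell\ge2$.
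\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Distance sets}

One can ask whether the distances determined by a large set have positive measure, or whether they fill an interval. For compact $E\subset\R^d$, $d\ge 2$, Falconer (\cite{Falc}) obtained positive measure when $\dim_HE>\frac{d+1}2$. He also showed that no exponent below $\frac d2$ suffices. Mattila and Sj\"olin (\cite{MS}) obtained an interval under the same hypothesis $\dim_HE>\frac{d+1}2$. See \cite{IMT} and \cite{GIT} for more general distance functions.

The first question has now been answered. OpenAI (\cite{OAI}, see also \cite{BIY}) proved that $\dim_HE>\frac d2$ implies positive measure. This raises the question of whether $\frac d2$ is also the threshold for intervals. Below $\frac{d+1}2$ the natural distance measure can fail to have a bounded density, by examples of Mattila (see \cite{IMT}) and of Iosevich and Senger (\cite{IS}). Those examples make certain distances too frequent, which is different from making a dense set of distances absent.

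Both questions have arithmetic versions. Iosevich and Rudnev (\cite{IR}) showed that $Cq^{\frac{d+1}2}$ points of $\F_q^d$ determine every distance, and this exponent is optimal for odd $d$ (\cite{HIKR}). Covert, Iosevich and Pakianathan (\cite{CIP}) proved that a subset of $(\Z/p^\ell\Z)^d$ with density much larger than $\ell(\ell+1)p^{-\frac{d-1}2}$ has every unit as a distance. For bounds uniform in $\ell$, see Pham and Xue (\cite{PX}) and the work of Lichtin discussed there. For even $d$, Pham, Shen, Tran and Xue (\cite{PSTX}) recently showed that density $p^{-\frac d2}\log(2p)$ gives a positive proportion of the distances, over $\F_p$ and over $\Z/p^\ell\Z$. Here too the weaker conclusion has reached the exponent $\frac d2$.

\subsection{Sets avoiding distances}

A compact distance set has empty interior exactly when it misses a countable dense set. So the second question is about avoiding countably many quadratic patterns. M\'ath\'e (\cite{Mathe}) constructed compact subsets of $\R^d$ of dimension $\frac dk$ that avoid countably many rational polynomial patterns of degree $k$. Fraser (\cite{Fraser}) did the same over local fields. For distances, these theorems give dimension $\frac d2$. Falconer's lattices stop at the same value, and so do totally isotropic subspaces.

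Over finite fields, Murphy and Petridis (\cite{MP}) found sets of $q^{4/3}$ points in $\F_q^2$ that miss some distances. Their sets are vector spaces over a subfield, while $\R$ and $\Q_p$ have no proper closed subfields. We know of no earlier example above $\frac d2$ for a nondegenerate quadratic form in an even number of variables over either of these two fields.

\subsection{The focus of this article}

We show that for split forms the threshold for nonempty interior is strictly larger than $\frac d2$. Throughout, $F$ is $\R$ or $\Q_p$. For a quadratic form $Q$ and a set $E$, put
\[
\Delta_Q(E)=\{Q(z-z'):z,z'\in E\}.
\]
We omit the subscript when $Q=x_1^2+\dots+x_d^2$. A form in $d=2m$ variables is \emph{split} if an invertible linear substitution turns it into $x_1y_1+\dots+x_my_m$.

\begin{theorem}\label{Thm:main}
Let $d\ge 2$ be even, let $Q$ be a split form on $F^d$, and let $T\subset F\setminus\{0\}$ be countable. Then there is a compact set $E\subset F^d$ such that
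\[
\dim_HE\ge\frac d2+\frac13\qquad\text{and}\qquad\Delta_Q(E)\cap T=\emptyset .
\]
If $T$ is dense, then $\Delta_Q(E)$ is nowhere dense. For $d=2$ and $Q=xy$, the set $E$ can be taken to be a product $X\times Y$.
\end{theorem}

Over $\R$, the split forms are those of signature $(m,m)$. In particular, some compact planar set of dimension at least $\frac43$ contains no two opposite corners of an axis-parallel rectangle of positive rational area. Over $\Q_p$, the theorem applies to the distance function of \cite{CIP}.

\begin{corollary}\label{Cor:padic}
Let $p$ be an odd prime and $d$ even, and suppose that
\begin{equation}\label{split}
p\equiv1\pmod4\qquad\text{or}\qquad d\equiv0\pmod 4 .
\end{equation}
Then there is a compact $E\subset\Q_p^d$ with $\dim_HE\ge\frac d2+\frac13$ such that $\Delta(E)$ contains no nonzero rational number. In particular, $\Delta(E)$ contains no ball.
\end{corollary}

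Modulo $p^\ell$, the counterpart of Hausdorff dimension is the following non-concentration condition. We write $\Z_q=\Z/q\Z$, where $q=p^\ell$.

\begin{definition}
A nonempty set $E\subset\Z_q^d$ is \emph{$(s,K)$-spread} if, for each $0\le j\le\ell$, every residue class modulo $p^j$ contains at most $Kp^{-js}|E|$ points of $E$.
\end{definition}

Such a set has at least $q^s/K$ elements.

\begin{theorem}\label{Thm:mod}
Let $p$ be an odd prime and $d$ even, assume \eqref{split}, and let $t\in\Z_q^\times$.
\begin{enumerate}
\item[(i)] If $\ell\ge2$, there is a $\left(\frac d2+\frac14,10^4\right)$-spread set $E\subset\Z_q^d$ with $t\notin\Delta(E)$.
\item[(ii)] If $n=\lfloor\ell/6\rfloor\ge4$, there is a $\left(\frac d2+\frac13-\frac8n,1\right)$-spread set $E\subset\Z_q^d$ with $t\notin\Delta(E)$.
\end{enumerate}
\end{theorem}

For comparison, the Fourier method of \cite{IR} and \cite{CIP} gives the following.

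\begin{proposition}\label{Prop:upper}
Let $s>\frac32$ and $K\ge1$. Suppose that $p\equiv1\pmod4$ is large enough in terms of $s$ and $K$. Then, for all $\ell$, every $(s,K)$-spread set $E\subset\Z_q^2$ satisfies $\Delta(E)\supset\Z_q^\times$.
\end{proposition}

For these primes, the planar exponent that forces all units, uniformly in $\ell$, therefore lies between $\frac43$ and $\frac32$.

\begin{remark}
We do not determine this exponent, and we make no claim that our distance sets have measure zero. Our construction uses isotropic lines. It does not decide whether $\dim_H E>\frac d2$ forces an interval of Euclidean distances in $\R^d$, and it does not cover $p\equiv3\pmod 4$ with $d\equiv2\pmod4$.
\end{remark}

\subsubsection{The tangent line identity}

All the constructions rest on an identity which holds in any commutative ring:
\begin{equation}\label{tangent}
\xi\eta=\tau\quad\Longrightarrow\quad \kappa^2\xi-2\tau\kappa+\tau\eta=\xi(\eta-\kappa)^2\quad\text{for every }\kappa .
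\end{equation}
Here is how we use it over $\R$, with $\tau=1$. Let $\delta=r^{-6}$. Confine $\eta$ to a small multiple of the $\delta^{1/2}$-neighborhood of $r^{-1}\Z$, and let $\kappa\in r^{-1}\Z$ be the nearest point. To precision $\delta$, the hyperbola is then replaced by $O(r)$ of its tangent lines, and their coefficients have the common denominator $r^2$. If also $\xi\in r^{-4}\Z$, then \eqref{tangent} forces $\eta$ to be close to $\delta\Z$. So all these tangent lines can be avoided together, at the cost of a constant factor in density.

The sets that result are thinned versions of the train tracks of Katz and Tao (\cite{KT}) and of Guth, Iosevich, Ou and Wang (\cite{GIOW}). In those papers, pairs of points on the same track make some distances too frequent. Here the tracks are isotropic and sit at rational heights, and \eqref{tangent} controls every pair of points on different tracks.

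\subsubsection{Notation}

We write $\cO$ for $[0,1]$ if $F=\R$, and for the ring of $p$-adic integers if $F=\Q_p$. Haar measure on $\cO^e$, with total mass one, is denoted by $\lambda$. A \emph{grid cube} of side $\rho$ is a half-open dyadic cube in the real case, and a residue class modulo $\rho^{-1}=p^j$ in the $p$-adic case. If $\lambda(S)>0$, then $\lambda_S=\lambda(S)^{-1}\lambda|_S$. The distance from a real number $\theta$ to $\Z$ is written $\langle\theta\rangle$.

For odd $p$, unimodular quadratic forms over the $p$-adic integers are classified by their rank and by their determinant modulo squares of units (\cite{Cassels}, Chapter 8). Condition \eqref{split} says that $(-1)^{d/2}$ is a square modulo $p$. Under this condition, $x_1^2+\dots+x_d^2$ is therefore split over $\cO$, and hence over $\Q_p$ and over every $\Z_q$. Corollary \ref{Cor:padic} is thus the case $T=\Q\setminus\{0\}$ of Theorem \ref{Thm:main}.

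\section{Proof of the Dimension Result (Theorem \ref{Thm:main})}

We use two lemmas, which are proved in Section \ref{Sec:prelim}. The first removes a single distance while keeping the set equidistributed.

\begin{lemma}\label{Lem:one}
Let $t\in F$ with $0<|t|\le1$. There are a constant $C$, a sequence of integers $r\to\infty$, and compact sets $X_r,Y_r\subset\cO$ of positive measure and with null boundary, such that the following hold.
\begin{enumerate}
\item[(a)] $(x-x')(y-y')\ne t$ for all $x,x'\in X_r$ and $y,y'\in Y_r$.
\item[(b)] The measures $\lambda_{X_r}$ and $\lambda_{Y_r}$ converge weakly to $\lambda$.
\item[(c)] For each grid interval $I\subset\cO$ of side $\rho$,
\[
\lambda_{X_r}(I)\le C\min\{r^2\rho,\ \max(\rho,r^{-4})\},\qquad
\lambda_{Y_r}(I)\le C\min\{r^2\rho,\ \max(\rho,r^{-1})\}.
\]
\end{enumerate}
The constant $C$ may depend on $t$ and $F$, but not on $r$.
\end{lemma}

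The second lemma intersects countably many such sets without loss of dimension. Treating one constraint at a time at widely separated scales is a standard device; compare \cite{Falc}, \cite{Keleti} and \cite{Mathe}.

\begin{lemma}\label{Lem:limit}
Let $0<s\le e$. For each $j\ge1$, let $(S_{j,n})_{n\ge 1}$ be compact subsets of $\cO^e$ of positive measure and with null boundary. Suppose that $\lambda_{S_{j,n}}\to\lambda$ weakly as $n\to\infty$. Suppose also that
\[
\lambda_{S_{j,n}}(B)\le C_j\rho^s
\]
for every grid cube $B$ of side $\rho$, with $C_j$ independent of $n$. Then there are indices $n_j$ for which $\dim_H\bigcap_jS_{j,n_j}\ge s$.
\end{lemma}

We first take $d=2$ and $Q=xy$. We claim that the sets of Lemma \ref{Lem:one} satisfy
\begin{equation}\label{frostman}
\lambda_{X_r\times Y_r}(I\times J)\le C^2\rho^{4/3}
\end{equation}
for every grid square $I\times J$ of side $\rho\le1$. By (c), we have the following upper bounds.
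\[
\begin{array}{c|c|c|c}
\text{range} & C^{-1}\lambda_{X_r}(I) & C^{-1}\lambda_{Y_r}(J) & \text{product}\\ \hline
r^{-3}\le\rho\le1 & \rho & \max(\rho,r^{-1})\le\rho^{1/3} & \rho^{4/3}\\
r^{-4}\le\rho\le r^{-3} & \rho & r^2\rho & r^2\rho^2\\
r^{-6}\le\rho\le r^{-4} & r^{-4} & r^2\rho & r^{-2}\rho\\
\rho\le r^{-6} & r^2\rho & r^2\rho & r^4\rho^2
\end{array}
\]
In the last three rows the product is at most $\rho^{4/3}$, because $\rho\le r^{-3}$, $\rho\ge r^{-6}$ and $\rho\le r^{-6}$ respectively. This proves \eqref{frostman}.

Values $t$ with $|t|>1$ do not occur in $\Delta_Q(\cO^2)$. Let $t_1,t_2,\dots$ be a sequence with $0<|t_j|\le1$ that contains all the other elements of $T$. For each $j$, let $(S_{j,n})_n$ be the sequence of products $X_r\times Y_r$ that Lemma \ref{Lem:one} gives for $t_j$. By (b) and \eqref{frostman}, Lemma \ref{Lem:limit} applies with $s=\frac43$. It produces a compact set
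\[
E_0=\bigcap_jS_{j,n_j},\qquad \dim_HE_0\ge\frac43 .
\]
Being an intersection of products, $E_0$ is a product. By (a), $\Delta_Q(E_0)$ contains no $t_j$.

For general $d=2m$, an invertible linear substitution preserves dimension, so we may assume that $Q=x_1y_1+\dots+x_my_m$. Put
\begin{equation}\label{extend}
E=\{(x_1,y_1,\dots,x_m,y_m):(x_1,y_1)\in E_0,\ x_i\in\cO\text{ and }y_i=0\text{ for }i\ge2\}.
\end{equation}
This set has the same distances as $E_0$, and $\dim_HE\ge\frac43+m-1=\frac d2+\frac13$. Finally, $\Delta_Q(E)$ is compact, so it is nowhere dense whenever it misses a dense set. \qed

\begin{remark}
Over a quadratic extension $L$ of $F$, such as $\mathbb C$, the subfield makes the problem much easier. Work in the unit cube of $L\times F\cong F^3$. For $t\in L^\times$, let $\pi:L\to F$ be an $F$-linear map with kernel $tF$. If $(x-x')(y-y')=t$, then $\pi(x)=\pi(x')$ and $|y-y'|\ge c$, for some $c=c(t)>0$.

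Divide the range of $y$ into $M$ equal closed cells of diameter less than $c$. Over the $i$th cell, $0\le i<M$, impose the following condition. If $F=\R$, require $n\pi(x)\in\frac iM+[0,\frac1{2M}]+\Z$. If $F=\Q_p$, require the digits of $\pi(x)$ in positions $n,\dots,n+M-1$ to spell out $i$. The resulting sets avoid $t$, have measure bounded below, and equidistribute as $n\to\infty$.

Lemma \ref{Lem:limit} with $s=e=3$ now gives a compact subset of $L^2\cong F^4$ of dimension $3$ whose distance set is nowhere dense. If dimension is normalized so that $L$ has dimension one, this is the full Mattila--Sj\"olin exponent $\frac32$.
\end{remark}

\section{Proof of the Results Modulo $p^\ell$ (Theorem \ref{Thm:mod})}

An invertible linear substitution permutes the residue classes modulo each $p^j$. So we may work with the form $x_1y_1+\dots+x_my_m$. The construction \eqref{extend}, with $\Z_q$ in place of $\cO$, turns an $(s,K)$-spread planar set into an $(s+m-1,K)$-spread set with the same distances. It therefore suffices to treat the form $xy$ on $\Z_q^2$. After multiplying the first coordinate by a unit, we may also assume that $t=1$.

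We begin with (i). If $p<100$, the set $p\Z_q^2$ is $(2,10^4)$-spread and has no unit distance. Suppose then that $p\ge100$, and put
\[
M=\lfloor p^{1/4}\rfloor,\qquad L=p\left\lfloor\frac p{14M}\right\rfloor,\qquad\text{so that}\qquad\frac{p^2}{28M}\le L\le\frac{p^2}{14M}.
\]
Define two sets of integers in $[0,p^2)$ by
\[
X=\{x:0\le x<L/M\},\qquad Y=\bigcup_{k=0}^{M-1}\{y:10kL\le y<(10k+1)L,\ y\equiv k\ (\mathrm{mod}\ p)\}.
\]
Let $x,x'\in X$, and let $y,y'\in Y$ have indices $k,k'$. Write $\xi=x-x'$, $\eta=y-y'$ and $\kappa=k-k'$, and suppose that $\xi\eta\equiv1\pmod{p^2}$. Since $\eta\equiv\kappa\pmod p$, we have $\kappa\ne0$. By \eqref{tangent}, the integer
\[
Z=\kappa^2\xi-2\kappa+\eta
\]
is divisible by $p^2$. On the other hand,
\[
|\kappa^2\xi|<|\kappa|L,\qquad 2|\kappa|\le|\kappa|L,\qquad|\eta-10\kappa L|<L .
\]
Hence $|Z-10\kappa L|<3|\kappa|L$, and so $0<|Z|<13ML<p^2$. This is a contradiction.

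Let $E\subset\Z_q^2$ be the full preimage of $X\times Y$ under reduction modulo $p^2$. We have shown that $1$ is not a distance of $E$. To check that $E$ is spread, note that
\[
|X|\ge\frac LM\ge\frac{p^{3/2}}{28},\qquad|Y|=\frac{ML}p\ge\frac p{28}.
\]
The proportion of $E$ in a class modulo $p$ is at most
\[
\left(\frac1p+\frac1{|X|}\right)\frac1M\le8p^{-5/4}.
\]
For $j\ge2$, the proportion in a class modulo $p^j$ is at most
\[
28^2p^{-5/2}p^{-2(j-2)}\le28^2p^{-5j/4}.
\]
This proves (i).

For (ii), take the sets $X_r,Y_r$ of Section \ref{Sec:padic} with $t=1$, $P=p$ and $r=p^n$. They are unions of classes modulo $r^6$, which divides $q$. It is shown there that $(x-x')(y-y')\not\equiv1\pmod{r^6}$ on these sets. So the image $E$ of $X_r\times Y_r$ in $\Z_q^2$ misses the distance $1$.

Both factors are uniformly distributed modulo $r$. Thus for $j\le n$, each class modulo $p^j$ contains a proportion $p^{-2j}$ of $E$. For $j>n$, we use \eqref{frostman} with $C=p^4$ to bound the proportion by
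\[
p^8p^{-4j/3}\le p^{-j\left(\frac43-\frac8n\right)}.
\]
This proves (ii). \qed

\subsection{The upper bound (Proof of Proposition \ref{Prop:upper})}

We again use the form $xy$. For a measure $\mu$ on $\Z_q^2$, set $\widehat\mu(w)=\sum_z\mu(z)\exp(-2\pi i\,w\cdot z/q)$. Fix a unit $t$. Let $\mu$ and $\sigma$ be the uniform probability measures on $E$ and on $\{(u,t/u):u\in\Z_q^\times\}$. Then
\begin{equation}\label{count}
q^2\sum_{z,z'}\mu(z)\mu(z')\sigma(z-z')=1+\sum_{w\ne0}|\widehat\mu(w)|^2\,\widehat\sigma(w).
\end{equation}
Suppose that $w$ has additive order $p^j$, $j\ge 1$. Then $\widehat\sigma(w)$ is a Kloosterman sum modulo $p^j$, divided by $p^j-p^{j-1}$, and its two coefficients are not both divisible by $p$. Such a Kloosterman sum has modulus at most $(j+1)p^{j/2}$ (\cite{IK}, Corollary 11.12). Hence $|\widehat\sigma(w)|\le\frac32(j+1)p^{-j/2}$.

By Plancherel's identity modulo $p^j$,
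\[
\sum_{p^jw=0}|\widehat\mu(w)|^2=p^{2j}\sum_{B}\mu(B)^2\le Kp^{(2-s)j},
\]
where $B$ runs over the classes modulo $p^j$. So the last sum in \eqref{count} has modulus at most
\[
\frac32K\sum_{j\ge1}(j+1)p^{(\frac32-s)j}.
\]
This is less than $1$ for large $p$. The left side of \eqref{count} is then positive, and $t$ is a distance of $E$. \qed

\section{Proofs of Preliminary Results}\label{Sec:prelim}

\subsection{Proof of Lemma \ref{Lem:one} over $\Q_p$}\label{Sec:padic}

Write $t=u\tau$, where $u$ is a $p$-adic unit and $\tau=p^a$ with $a\ge0$. Multiplication by $u$ preserves $\lambda$ and permutes the grid intervals of each side. Replacing $X_r$ by $uX_r$ at the end, we may assume that $t=\tau$.

Put $P=p\tau$. Let $r\ge P^4$ be a power of $p$, and put $L=r^6/P^4$. Then $L$ is a multiple of $r^5$. For an integer $k$, let $i(k)\in[0,P)$ be its residue modulo $P$. Define two sets of integers by
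\begin{align*}
\overline X&=\{x:0\le x<L/r^2\},\\
\overline Y&=\bigcup_{k=0}^{r-1}\{y:4i(k)L\le y<(4i(k)+1)L,\ y\equiv k\ (\mathrm{mod}\ r^3)\}.
\end{align*}
Both lie in $[0,r^6)$, since $4PL\le r^6$. Let
\[
X_r=\overline X+r^6\cO,\qquad Y_r=\overline Y+r^6\cO .
\]
These sets are compact and open.

We prove (a) in the stronger form $(x-x')(y-y')\not\equiv\tau\pmod{r^6}$. Suppose that this congruence holds for some $x,x'\in\overline X$ and some $y,y'\in\overline Y$ with indices $k,k'$. Put $\xi=x-x'$, $\eta=y-y'$ and $\kappa=k-k'$. In the rest of this argument, absolute values are those of ordinary integers.

Since $\eta\equiv\kappa\pmod{r^3}$, identity \eqref{tangent} shows that
\[
Z=\kappa^2\xi-2\tau\kappa+\tau\eta\equiv0\pmod{r^6}.
\]
Now $P$ divides $r^6$ but not $\tau$, so $P\nmid\eta$. It follows that $P\nmid\kappa$, that is, $i(k)\ne i(k')$. By the definition of $\overline Y$,
\[
3L<|\eta|<4PL .
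\]
We also have $|\kappa^2\xi|<L$ and $2\tau|\kappa|<2\tau r\le\tau L$. Therefore
\[
0<\tau L<|Z|<6P\tau L\le3P^2L<r^6,
\]
where we used $\tau\le P/2$ and $P\ge2$. This contradicts $r^6\mid Z$, and (a) follows.

Each index $k$ contributes exactly $L/r^3$ elements to $\overline Y$. Hence
\[
|\overline X|=|\overline Y|=r^4/P^4,\qquad\lambda(X_r)=\lambda(Y_r)=P^{-4}r^{-2}.
\]
This gives the bound $P^4r^2\rho$ for both measures in (c).

Next, $X_r$ is uniformly distributed modulo $r^4/P^4$, which is a multiple of $r$, and $Y_r$ is uniformly distributed modulo $r$. This proves (b). It also gives
\[
\lambda_{X_r}(I)\le\max(\rho,P^4r^{-4}),\qquad\lambda_{Y_r}(I)\le\max(\rho,r^{-1}).
\]
Thus (c) holds with $C=P^4$. \qed

\subsection{Proof of Lemma \ref{Lem:one} over $\R$}

Fix an integer $M\ge2/|t|$ and put $\epsilon=\frac1{5M}$, so that $\epsilon\le|t|/10$. Let $r$ be a large integer and let $\delta=r^{-6}$. For $0\le k<r$, put $i(k)=\lfloor Mk/r\rfloor\in[0,M)$. Define
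\begin{align*}
X_r&=\left\{x\in[0,1]:\langle r^4x/t\rangle\le\epsilon r^{-2}\right\},\\
Y_r&=\bigcup_{k=0}^{r-1}\left\{y\in\left[\frac kr,\ \frac kr+\frac{\epsilon}{r^3}\right]:\ \frac y\delta\in\frac{i(k)}M+[0,\epsilon]+\Z\right\}.
\end{align*}
These are finite unions of closed intervals in $[0,1]$.

Suppose that $(x-x')(y-y')=t$, where $x,x'\in X_r$ and where $y,y'\in Y_r$ have indices $k,k'$. Put
\[
\xi=\frac{x-x'}t,\qquad\eta=y-y',\qquad\kappa=\frac{k-k'}r .
\]
Then $\xi\eta=1$, $|\xi|\le1/|t|$ and $|\eta-\kappa|\le\epsilon r^{-3}$. Dividing \eqref{tangent} by $\delta$ gives
\[
\frac\eta\delta=2(k-k')r^5-(k-k')^2r^4\xi+\frac{\xi(\eta-\kappa)^2}\delta .
\]
The first term on the right is an integer. The second is within $2\epsilon$ of an integer, since $\langle r^4\xi\rangle\le2\epsilon r^{-2}$ and $|k-k'|<r$. The third has modulus at most $\epsilon^2/|t|\le\epsilon$. Hence
\begin{equation}\label{near}
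\langle\eta/\delta\rangle\le3\epsilon .
\end{equation}

On the other hand, $|\eta|=1/|\xi|\ge|t|$. If $i(k)=i(k')$, then $|\kappa|<1/M$, and so $|\eta|<2/M\le|t|$, which is impossible. Thus $i(k)\ne i(k')$. The definition of $Y_r$ now gives
\[
\langle\eta/\delta\rangle\ge\frac1M-\epsilon=4\epsilon .
\]
This contradicts \eqref{near} and proves (a).

In what follows, implied constants may depend on $t$. The set $X_r$ is the part in $[0,1]$ of a periodic set with period $|t|r^{-4}$, each period of which contains one interval of length $2\epsilon|t|\delta$. So $\lambda(X_r)=(2\epsilon+o(1))r^{-2}$ and $\lambda_{X_r}\to\lambda$ weakly. An interval of length $\rho$ meets $O(1+r^4\rho)$ periods, and each period has $\lambda_{X_r}$-mass $O(r^{-4})$. Together with the size of $\lambda(X_r)$, this gives (c) for $X_r$.

The $k$th piece of $Y_r$ lies in $[\frac kr,\frac{k+1}r)$ and has measure $\epsilon^2r^{-3}+O(\delta)$. So $\lambda(Y_r)=(\epsilon^2+o(1))r^{-2}$, and each piece has $\lambda_{Y_r}$-mass $(1+o(1))/r$, uniformly in $k$. In particular $\lambda_{Y_r}\to\lambda$ weakly. An interval of length $\rho$ meets $O(1+r\rho)$ pieces. Together with the size of $\lambda(Y_r)$, this gives (c) for $Y_r$. \qed

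\subsection{Proof of Lemma \ref{Lem:limit}}

Put $h(\rho)=\rho^s(1+\log\frac1\rho)$. We choose the indices inductively, and set
\[
g_0=1,\qquad g_j=g_{j-1}\,\frac{1_{S_{j,n_j}}}{\lambda(S_{j,n_j})},\qquad\mu_j=g_j\lambda .
\]
We will arrange that
\begin{equation}\label{induct}
\mu_j(\cO^e)\ge\frac12+2^{-j-1}\qquad\text{and}\qquad\mu_j(B)\le(2-2^{-j})h(\rho)
\end{equation}
for every grid cube $B$ of side $\rho\le1$. This holds for $j=0$, since $s\le e$.

Suppose that $n_1,\dots,n_{j-1}$ have been chosen, and consider the candidates $\nu_n=g_{j-1}\lambda_{S_{j,n}}$ for $\mu_j$. They satisfy
\[
\nu_n(B)\le C_j\|g_{j-1}\|_\infty\,\rho^s .
\]
So there is $\rho_j\in(0,1)$, independent of $n$, such that $\nu_n(B)\le h(\rho)$ whenever $\rho\le\rho_j$.

Only finitely many grid cubes have side $\rho>\rho_j$. For each of them, the function $g_{j-1}1_B$ is bounded and is continuous outside a $\lambda$-null set. By weak convergence, $\nu_n(B)\to\mu_{j-1}(B)$. Choose $n_j$ so large that
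\[
|\nu_{n_j}(B)-\mu_{j-1}(B)|\le2^{-j-1}h(\rho)
\]
for all these cubes. They include the cube of side $1$, which carries all the mass of both measures, and $h(1)=1$. Both parts of \eqref{induct} follow.

By \eqref{induct}, a subsequence of $(\mu_j)$ converges weakly to a measure $\mu$ on $\cO^e$ of mass at least $\frac12$. For $j\ge i$, the measure $\mu_j$ is carried by the compact set $S_{i,n_i}$. Hence $\mu$ is carried by $\bigcap_iS_{i,n_i}$.

Let $V$ be an open ball in $\cO^e$ of small radius $\rho$. Up to a $\lambda$-null set, $V$ is covered by a bounded number of grid cubes of side comparable to $\rho$. Therefore
\[
\mu(V)\le\sup_j\mu_j(V)=O(h(\rho)).
\]
Since $h(\rho)=O(\rho^{s'})$ for every $s'<s$, the mass distribution principle gives $\dim_H\bigcap_iS_{i,n_i}\ge s$. \qed

\end{document}
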